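\documentclass[11pt]{article}
\usepackage{jheppub}
\allowdisplaybreaks[1]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\FP}{\underset{\Xi\to\infty}{\mathrm{FP}}}

\title{All-Order Constraints on Conformal Manifolds with Boundaries or Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study when a conformal boundary or interface, together with its moduli, survives an exactly marginal deformation of the ambient theory.
In any dimension, we show that the one-point functions of ambient scalars obey a closed flow equation whose coefficients are ambient CFT data times explicit hypergeometric functions.
This gives the constraint at second order in the ambient coupling, left open by Karch and Sato, as a single sum over ambient scalar primaries.
It also gives a necessary and sufficient condition, to all orders in conformal perturbation theory, for a boundary conformal manifold to survive. The only boundary data entering this condition are the undeformed one-point functions.
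We check the second order formula on Janus interfaces, and for every $n$ we construct a model whose moduli are first lifted at order $n$.}

\begin{document}
\maketitle

\section{Introduction}

A conformal field theory (CFT) with an exactly marginal operator belongs to a continuous family, its conformal manifold \cite{Leigh}.
The $\beta$-function has to vanish along the family, and conformal perturbation theory turns this requirement into sum rules for the CFT data \cite{BBR,Behan}.

Does a conformal boundary condition follow the theory along its conformal manifold?
An ambient\footnote{As in \cite{KS}, ``ambient'' refers to the space away from the boundary, and hats denote boundary quantities.} marginal operator $\cO$ with coupling $g$ can generate a $\beta$-function for the coupling $\hat g$ of a marginal boundary operator $\hO$.
This was studied in two dimensions in \cite{FGK1}, and in general dimension by Karch and Sato \cite{KS}.
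From the terms of order $g$ and $g\hat g$, they obtained the constraints
\begin{equation}
B_{\cO\hO}=0\,,\qquad \sum_\ell B_{\cO\hO_\ell}\,\hat C_{\hO_\ell\hO\hO}=0\,,
\label{KS}
\end{equation}
where $B$ is a coefficient in the boundary operator expansion and $\hat C$ is a boundary three-point coefficient.
The term of order $g^2$ involves a correlator with two cross-ratios. They postponed it by counting $g\sim\hat g^2$, and guessed that it leads to a double sum over boundary operators.

In two dimensions, higher orders have been studied by direct perturbation theory \cite{GKS}, by fusion of interfaces \cite{Konechny} and in string field theory \cite{MRV}. For a single product of currents the first order condition is known to be sufficient \cite{FGK2}.
The closest results in general dimension are the flow equations for field theories in anti-de Sitter space \cite{ODE1,ODE2}, which build on \cite{Behan} and are formulated mainly for relevant deformations.
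They express the change of a boundary dimension as a weighted version of the sum in \eqref{KS}, and the change of $B$ as a weighted double sum.
This system involves the whole boundary spectrum and its three-point coefficients. The double sum does not converge in general, and a basis of local blocks for it is listed as an open problem in \cite{ODE2}.

In this paper we use the conformal symmetry of the ambient theory to eliminate the boundary spectrum and its three-point coefficients from the problem.
We find that the one-point coefficients $a_\phi$ of the ambient scalar primaries satisfy a closed flow equation, \eqref{flow}. It has two consequences.
First, the term of order $g^2$ is the single sum \eqref{Sigma}, with weights in closed form and a definite summation prescription. This completes the $\beta$-function at second order with no assumption on the relative size of $g$ and $\hat g$.
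Second, a boundary conformal manifold survives to all orders if and only if the coefficient $a_\cO$ generated by the flow equation is independent of the boundary moduli. When this fails, \eqref{allorder} gives the leading $\beta$-function.

Equation \eqref{allorder} has the form of a gradient. This is to be expected, since $a_\cO$ is the derivative of the boundary free energy or anomaly \cite{GMS,HS,Bianchi}, and gradient formulas are known in two dimensions \cite{FK} and for weakly coupled defects \cite{Reehorst}.
We do not use these results. The new point is that the potential is determined, at every order, by ambient data and the undeformed one-point functions.

We derive the constraints in section \ref{sec2} and work out examples in section \ref{sec3}.
The examples show that the second condition in \eqref{KS} fails unless weights are included, and that the first obstruction can occur at an arbitrarily high order.
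Section \ref{sec4} contains our conclusions. The integrals of conformal blocks, their renormalization and the convergence of the sums are treated in appendix \ref{app}.

\section{Constraints from conformal perturbation theory}
\label{sec2}

We consider a unitary boundary CFT (BCFT) in $d\geq2$ dimensions on the half space $X=(x,w)$, $w>0$, and write $p=d-1$. Interfaces are included by folding. The deformation is
\begin{equation}
S\to S-g\int\!\dd^dX\,\cO(X)-\hat g^i\int\!\dd^px\,\hO_i(x)\,,
\end{equation}
where the $\hO_i$ are all the boundary scalar primaries of dimension $p$.
``Primary'' refers to the global conformal group, also for $d=2$.
Ambient primaries are unit normalized and have three-point coefficients $C_{\phi_1\phi_2\phi_3}$.
The two-point coefficients $h_{ij}$ of the $\hO_i$ are used to raise and lower indices, and $\partial_i=\partial/\partial\hat g^i$.
For an ambient scalar primary $\phi$ we have \cite{MO}
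\begin{equation}
\langle\phi(x,w)\rangle=\frac{a_\phi}{(2w)^{\Delta_\phi}}\,,\qquad
\langle\phi(x,w)\hO_i(0)\rangle=\frac{B_{\phi i}}{(2w)^{\Delta_\phi-p}(x^2+w^2)^p}\,.
\label{aB}
\end{equation}
Primaries with spin have vanishing one-point functions.
The volumes of the unit spheres $S^{d-1}$ and $S^{d-2}$ are
\begin{equation}
\Omega=\frac{2\pi^{d/2}}{\Gamma(d/2)}\,,\qquad \hat\Omega=\frac{2\pi^{p/2}}{\Gamma(p/2)}\,.
\end{equation}

We make three assumptions. If a global symmetry is preserved by the boundary and by the deformation, they concern only the invariant operators.
\begin{itemize}
\item[(A)] The spectra are discrete, and $\cO$ is exactly marginal without the boundary. The scalar primaries generated from $\cO$ by repeated operator product expansions (OPEs) can be followed analytically in $g$ as primaries, and none of them is a free field. We regard their dimensions and OPE coefficients as known functions of $g$.
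\item[(B)] Apart from the identity, no boundary operator has dimension $p-1,p-2,\ldots$\,. Other relevant operators are allowed, and their couplings are tuned to zero.
\item[(C)] Conformal perturbation theory has its usual properties. Divergences are removed by local counterterms, a derivative with respect to a coupling inserts the renormalized integral of the corresponding operator, and the ambient and boundary operator expansions hold order by order.
\end{itemize}
A derivative term in the boundary trace of the stress tensor would need an operator excluded by (B).
Hence, if the functions $\beta^i=\mu\,\dd\hat g^i/\dd\mu$ vanish to some order, the correlators are conformally covariant to the same order.
All expansions in the couplings are formal power series.

\subsection*{Order $g$-term}

We begin with two known first order relations, since we will need them away from $g=0$.
The boundary expansion of $\cO$ contains the term $B_\cO{}^i\hO_i/(2w)$.
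We integrate it over $w$ and subtract the logarithmic divergence at the scale $\mu$. The renormalized insertion then satisfies
\begin{equation}
\mu\frac{\partial}{\partial\mu}\Big[\int\!\dd^dX\,\cO\Big]=\frac12B_\cO{}^i\int\!\dd^px\,\hO_i\,.
\end{equation}
On the other hand, the $g$-derivative of the Callan-Symanzik equation shows that, at a zero of $\beta$, the left-hand side equals $-\partial_g\beta^i\int\hO_i$. Therefore
\begin{equation}
\partial_g\beta^i=-\frac12B_\cO{}^i\,,
\label{first}
\end{equation}
which gives the first constraint in \eqref{KS}.

We are free to add a finite counterterm $\zeta^j\int\hO_j$ to the insertion. This amounts to a $g$-dependent redefinition of $\hat g$, and we choose $\zeta^j=0$ at $g=\hat g=0$.
If the $\hO_i$ acquire anomalous dimensions $\partial_j\beta^i$, then \eqref{first} has corrections proportional to $B_\cO{}^j\partial_j\beta^i$ and $\zeta^j\partial_j\beta^i$.
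Apart from this, the derivation used only conformal covariance.
So \eqref{first} holds modulo $g^n$ whenever these two products and $\beta^i$ itself are $O(g^n)$.

The second relation follows by integrating the two-point function in \eqref{aB} over the boundary.
The integral converges, and $\int\dd^px\,(x^2+w^2)^{-p}=\Omega/(2w)^p$. Thus
\begin{equation}
\partial_ia_\phi=\Omega\,B_{\phi i}\,.
\label{second}
\end{equation}
This does not require $\hO_i$ to be exactly marginal.
For marginal operators that come from a broken symmetry, integrated identities of this kind are studied in \cite{GPV,BK}.

\subsection*{Flow of one-point functions}

Suppose now that $B_{\cO i}=0$, and let $\chi$ be an ambient scalar primary other than the identity.
The change of $\langle\chi\rangle$ with $g$ is the integral of the connected part of
\begin{equation}
\langle\chi(X_1)\cO(X_2)\rangle=\frac{G(\xi)}{(2w_1)^{\Delta_\chi}(2w_2)^d}\,,\qquad \xi=\frac{|X_{12}|^2}{4w_1w_2}\,.
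\end{equation}
The measure $\dd^dX_2/w_2^d$ is the volume element of hyperbolic space, and $\xi=\sinh^2(s/2)$, where $s$ is the hyperbolic distance from $X_1$.
Integrating over the spheres of constant $s$, we obtain
\begin{equation}
\partial_g\langle\chi(X_1)\rangle=\frac{1}{(2w_1)^{\Delta_\chi}}\,\frac{\Omega}{2}\int_0^\infty\!\dd\xi\,[\xi(1+\xi)]^{\frac d2-1}\big(G(\xi)-a_\chi a_\cO\big)\,.
\label{integral}
\end{equation}

Let us first examine the upper end, where $\cO$ approaches the boundary. We cut the integral off at $\xi=\Xi$.
If the half space is mapped to the unit ball with $X_1$ at the center, then $\xi=r^2/(1-r^2)$, so this is an ordinary short distance cut-off at the boundary.
A boundary primary $\hO_\ell$ contributes $B_{\chi\ell}B_{\cO\ell}\,\xi^{-\hat\Delta_\ell}$, times a series in $1/\xi$, to $G$ \cite{MO}. The identity is removed by the subtraction in \eqref{integral}.
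Irrelevant operators give convergent integrals.
Marginal operators would give $B_{\chi i}B_\cO{}^i\log\Xi$, which vanishes.
The finitely many relevant operators give powers $\Xi^{p-\hat\Delta_\ell-k}$ with $k=0,1,\ldots$\,. By (B) none of these exponents is zero, and the growing powers are cancelled by the counterterms that keep the relevant couplings at zero.

The renormalized integral is therefore the constant term of the expansion at large $\Xi$, which we denote by FP.
When we expand in the couplings, the nonzero powers of $\Xi$ are multiplied by logarithms, and FP drops these terms as well.
Without relevant boundary operators, FP is an ordinary limit.

For $\xi\leq\Xi$ we can use the ambient OPE. Only scalars have one-point functions, and the block expansion is \cite{MO,LRR}
\begin{equation}
G(\xi)=\sum_\phi C_{\cO\chi\phi}\,a_\phi\;\xi^{\delta-\frac d2}\,{}_2F_1(\nu-\delta-1,\nu-\sigma;\nu;-\xi)\,,
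\label{blocks}
\end{equation}
with the abbreviations
\begin{equation}
\delta=\frac{\Delta_\phi-\Delta_\chi}{2}\,,\qquad \sigma=\frac{\Delta_\phi+\Delta_\chi}{2}+1-d\,,\qquad \nu=\Delta_\phi+1-\frac d2\,.
\end{equation}
For the identity the hypergeometric function is replaced by $1$.
Because $\cO$ has dimension $d$, each block times the measure in \eqref{integral} is a total derivative:
\begin{equation}
[\xi(1+\xi)]^{\frac d2-1}\,\xi^{\delta-\frac d2}\,{}_2F_1(\nu-\delta-1,\nu-\sigma;\nu;-\xi)=\frac{\dd W_{\chi\phi}}{\dd\xi}\,,
\label{total}
\end{equation}
where
\begin{equation}
W_{\chi\phi}(\xi)=\frac{\xi^\delta}{\delta}\,{}_2F_1(\delta,\sigma;\nu;-\xi)\,.
\label{W}
\end{equation}
In appendix \ref{app} we prove \eqref{total}, and show that the series may be integrated term by term and that the lower end contributes nothing after renormalization.
We arrive at the flow equation
\begin{equation}
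\partial_ga_\chi=\frac\Omega2\,\FP\Big[\sum_\phi C_{\cO\chi\phi}\,a_\phi\,W_{\chi\phi}(\Xi)-a_\cO\,a_\chi\,V(\Xi)\Big]\,,
\label{flow}
\end{equation}
with $V(\Xi)=\int_0^\Xi\dd\xi\,[\xi(1+\xi)]^{d/2-1}$.
At fixed $\Xi$ the sum converges absolutely and exponentially fast.
A finite counterterm $\zeta^i$ would add $\zeta^i\partial_ia_\chi$ to the right-hand side.

Three special terms are also treated in appendix \ref{app}. The weights of the identity and of $\chi$ itself are
\begin{equation}
W_{\chi\mathbf 1}=-\frac2d\Big(1+\frac1\Xi\Big)^{d/2}\,,\qquad
W_{\chi\chi}=\log\Xi+\int_0^\Xi\frac{\dd\xi}{\xi}\big[{}_2F_1(1,\sigma;\nu;-\xi)-1\big]\,.
\label{special}
\end{equation}
For a distinct operator $\phi$ with $\Delta_\phi=\Delta_\chi$, the product $\frac\Omega2C_{\cO\chi\phi}W_{\chi\phi}$ stands for a constant $\omega_{\chi\phi}$, which records how the chosen basis of degenerate operators rotates with $g$.
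Thus every coefficient in \eqref{flow} is a property of the theory without the boundary.

\subsection*{Order $g^2$-term}

We assume that $B_{\cO i}=0$ at $g=\hat g=0$. The $\hO_i$ need not be exactly marginal.
Our strategy is to compute the term of order $g\hat g^i$ in $\langle\cO\rangle$ in two ways.

First we turn on $g$. At $\hat g=0$ we have $\beta^i=O(g^2)$, so the theory is conformal to first order in $g$, and $B_{\cO i}=g\,b_i+O(g^2)$ for some $b_i$.
The quantities $B_\cO{}^j$, $\zeta^j$ and $\partial_j\beta^i$ are all $O(g)$, so \eqref{first} holds modulo $g^2$.
Together with \eqref{second}, it gives
\begin{equation}
\beta^i\big|_{\hat g=0}=-\frac14\,b^ig^2+O(g^3)\,,\qquad \partial_g\partial_ia_\cO=\Omega\,b_i\,.
\label{wayone}
\end{equation}

Next we turn on $\hat g$ instead. At $g=0$ we have $\beta^i=O(\hat g^2)$, so the theory is conformal to first order in $\hat g$, with $a_\phi$ shifted by $\Omega B_{\phi i}\hat g^i$.
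Take $\chi=\cO$ in \eqref{integral}.
The coefficient $B_{\cO j}B_\cO{}^j$ of the logarithm and the ambiguity $\zeta^j\partial_ja_\cO$ are both $O(\hat g^2)$.
Hence \eqref{flow} holds to first order in $\hat g$, and we may differentiate it with respect to $\hat g^i$.
The identity drops out, and so does the term with $V(\Xi)$, because $\partial_ia_\cO=0$. We find
\begin{equation}
\partial_i\partial_ga_\cO=\frac{\Omega^2}{2}\,\Sigma_i\,,\qquad
\Sigma_i=\FP\sum_\phi C_{\cO\cO\phi}\,B_{\phi i}\,W_{\cO\phi}(\Xi)\,.
\label{Sigma}
\end{equation}
The sum runs over the ambient scalar primaries other than the identity.\footnote{A marginal $\phi$ has $C_{\cO\cO\phi}=0$, since $\cO$ is exactly marginal, and enters only through $\omega_{\cO\phi}$. This accounts for a coupling $\frac12\omega_{\cO\phi}g^2$ of $\phi$, if the path on the ambient conformal manifold has one.}
Comparison with \eqref{wayone} yields
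\begin{equation}
\beta^i\big|_{\hat g=0}=-\frac\Omega8\,\Sigma^i\,g^2+O(g^3)\,,
\label{g2}
\end{equation}
and the constraint at this order is $\Sigma_i=0$.

The weights in \eqref{Sigma} depend only on $\Delta=\Delta_\phi$. They are
\begin{equation}
W_{\cO\phi}(\Xi)=\frac{2\,\Xi^{\frac{\Delta-d}{2}}}{\Delta-d}\;{}_2F_1\Big(\frac{\Delta-d}{2},\frac{\Delta-d}{2}+1;\Delta+1-\frac d2;-\Xi\Big)\,,
\end{equation}
with the limit
\begin{equation}
W_{\cO\phi}(\infty)=\frac{2\,\Gamma(\Delta+1-\frac d2)}{(\Delta-d)\,\Gamma(\frac\Delta2+1)\,\Gamma(\frac{\Delta-d}{2}+1)}\,.
\label{Winf}
\end{equation}
If the series with the weights \eqref{Winf} converges absolutely, it equals $\Sigma_i$. Otherwise the sum has to be performed before the limit.

Equation \eqref{Sigma} replaces the double sum guessed in \cite{KS}.
It is linear in the boundary data and contains no boundary three-point coefficient.
Ambient operators with spin do contribute to $\langle\cO\cO\hO_i\rangle$, but they disappear when $\hO_i$ is integrated, and so does the second cross-ratio.

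\subsection*{Other second order terms}

The term of order $\hat g^2$ has the standard form.
For the term of order $g\hat g$, we integrate $\cO$ in polar coordinates around $\hO_j$. The radial integral is logarithmic, with coefficient
\begin{equation}
\Gamma_{ij}=\int_{S^{d-1}_+}\!\dd\vec n\;\langle\hO_i(\infty)\,\cO(\vec n)\,\hO_j(0)\rangle_{\text{conn}}\,.
\label{Gamma}
\end{equation}
Here $S^{d-1}_+$ is the unit hemisphere, and power divergences at its equator are dropped.
Expanding \eqref{Gamma} in boundary blocks gives the second sum in \eqref{KS}, but with a weight that depends on $\hat\Delta_\ell$ \cite{ODE1,ODE2}.
We will see in subsection \ref{sec32} that this weight cannot be omitted.

When $B_{\cO i}=0$, the complete $\beta$-function at second order is thus
\begin{equation}
\beta^i=-\frac\Omega8\,\Sigma^i\,g^2-\Gamma^i{}_j\,g\hat g^j-\frac{\hat\Omega}{2}\,\hat C^i{}_{jk}\,\hat g^j\hat g^k+\cdots\,.
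\label{complete}
\end{equation}
All the couplings are marginal through this order if and only if $\Sigma_i$, $\Gamma_{ij}$ and $\hat C_{i(jk)}$ vanish.
Even when they do not, there can be a branch $\hat g^i=u^ig+O(g^2)$ of fixed points.
Substituting it into \eqref{complete} gives a system of quadratic equations for $u^i$.
Every real solution with invertible Jacobian extends to all orders, by the implicit function theorem applied to $\beta^i/g^2$.

\subsection*{Order $g^n$-term}

We now ask for the condition under which $g$ and all the $\hat g^i$ are exactly marginal.
It is necessary that $\beta^i$ vanish at $g=0$, so we start from a connected boundary conformal manifold $\hM$ whose tangent space is spanned by the $\hO_i$.
On $\hM$ the one-point coefficients are functions $a^{(0)}_\phi(\hat g)$. We write
\begin{equation}
a_\phi=\sum_{m\geq0}a_\phi^{(m)}(\hat g)\,g^m
\end{equation}
and define the higher coefficients by the recursion
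\begin{equation}
(m+1)\,a_\chi^{(m+1)}=\text{coefficient of }g^m\text{ on the right-hand side of \eqref{flow}}\,.
\label{recursion}
\end{equation}
The right-hand side contains only ambient data and $a^{(0)},\ldots,a^{(m)}$ at the same point of $\hM$.

We claim that if $a_\cO^{(0)},\ldots,a_\cO^{(n-2)}$ are constant on $\hM$, then the recursion is well defined up to $a^{(n-1)}$, and
\begin{equation}
\beta^i=-\frac{g^n}{2n\,\Omega}\,h^{ij}\,\partial_ja_\cO^{(n-1)}+O(g^{n+1})\,.
\label{allorder}
\end{equation}

We prove this by induction. The induction hypothesis at step $n$ is that $\beta^i=O(g^n)$ on all of $\hM$ and that, for a suitable definition of $\hat g$, the true one-point coefficients agree with \eqref{recursion} modulo $g^n$. For $n=1$ it holds trivially.

Under this hypothesis the theory is conformal modulo $g^n$ for every $\hat g$, and $\partial_j\beta^i=O(g^n)$.
Both \eqref{first} and \eqref{second} are then valid modulo $g^n$, and they combine into
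\begin{equation}
\partial_g\beta^i=-\frac{1}{2\Omega}\,h^{ij}\,\partial_ja_\cO+O(g^n)\,.
\end{equation}
The lower coefficients of $a_\cO$ are constant, so the right-hand side starts at order $g^{n-1}$, and the metric may be evaluated at $g=0$. Integrating in $g$ gives \eqref{allorder}.

Suppose that $a_\cO^{(n-1)}$ is constant too. Then $\beta^i=O(g^{n+1})$ by \eqref{allorder}, and $B_{\cO i}=O(g^n)$ by \eqref{second}.
The derivation of \eqref{flow} therefore applies modulo $g^n$.
In particular, no $\log\Xi$ appears at this order and the finite part exists.
The only freedom is a finite counterterm $\zeta^i$ of order $g^{n-1}$, which we remove by a redefinition $\hat g^i\to\hat g^i+O(g^n)$. This leaves the lower orders untouched.
The coefficient of $g^{n-1}$ in \eqref{flow} now determines $a^{(n)}$ as in \eqref{recursion}.
This establishes the hypothesis at step $n+1$ and completes the proof.

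We conclude that the conformal manifold with coordinates $(g,\hat g^i)$ exists to all orders if and only if
\begin{equation}
\partial_ia_\cO^{(m)}=0\qquad\text{on }\hM\,,\quad m=0,1,2,\ldots\,.
\label{criterion}
\end{equation}
The case $m=0$ contains the constraints at orders $g$ and $g\hat g$, and the case $m=1$ is $\Sigma_i=0$.

If \eqref{criterion} first fails at $m=n-1$, only the critical points of $a_\cO^{(n-1)}$ can survive.
Each nondegenerate critical point does survive to all orders, by the implicit function theorem applied to $\beta^i/g^n$.
At such a point the former moduli have dimensions $p-g^n\kappa/(2n\Omega)+O(g^{n+1})$, where $\kappa$ runs over the eigenvalues of $h^{ik}\partial_k\partial_ja_\cO^{(n-1)}$.

\section{Examples}
\label{sec3}

\subsection{Janus interface}
\label{sec31}

A Janus interface is obtained by turning on $g$ only for $w>0$ in a CFT without boundary \cite{Janus,CFKS}.
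After folding, $\cO$ belongs to the first of two copies of the CFT.
Suppose that the CFT has a scalar primary $\psi$ of dimension $d-1$, and that $\hO=\psi|_{w=0}$ is the only marginal interface operator.
Orthogonality of two-point functions gives $B_{\phi\hO}=\delta_{\phi\psi}$ for operators in the first copy.
Hence $B_{\cO\hO}=0$, and the sum \eqref{Sigma} has a single term.
From \eqref{Winf} with $\Delta=d-1$ we get $\Omega W_{\cO\psi}(\infty)=-4\hat\Omega/p$, and \eqref{complete} becomes
\begin{equation}
\beta=\frac{\hat\Omega}{2p}\,C_{\cO\cO\psi}\,g^2-\frac\Omega2\,C_{\cO\psi\psi}\,g\hat g-\frac{\hat\Omega}{2}\,C_{\psi\psi\psi}\,\hat g^2+\cdots\,.
\label{janus}
\end{equation}

We can check the first term directly.
The relevant correlator is $\langle\psi(\infty)\cO(X_1)\cO(X_2)\rangle=C_{\cO\cO\psi}|X_{12}|^{-d-1}$.
Its integral over all $X_2$ is a pure power divergence.
The renormalized integral over $w_2>0$ is therefore minus the integral over $w_2<0$, that is
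\begin{equation}
-C_{\cO\cO\psi}\int_{w_1}^\infty\!\dd u\int\!\frac{\dd^px}{(x^2+u^2)^{(p+2)/2}}=-\frac{\hat\Omega}{p}\,\frac{C_{\cO\cO\psi}}{w_1}\,.
\end{equation}
Multiplying by $g^2/2$ and integrating over $w_1$ from $\epsilon$ to $1/\mu$ reproduces the first term of \eqref{janus} for every $d$.

It was stated in \cite{KS} that a Janus deformation is subject only to the constraints of the CFT without boundary.
Equation \eqref{janus} shows that there is an additional constraint when $\psi$ is present.
In particular, if
\begin{equation}
p\,\Omega^2\,C_{\cO\psi\psi}^2+4\hat\Omega^2\,C_{\cO\cO\psi}\,C_{\psi\psi\psi}<0\,,
\end{equation}
the quadratic form in \eqref{janus} is definite, and no small real $\hat g$ restores conformal invariance.

\subsection{Free boson}
\label{sec32}

A compact boson with a Neumann boundary condition has a conformal manifold parametrized by the radius and the Wilson line.
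The marginal operators are $\cO=J(z)J(\bar z)$ and $\hO=J(x)$, where we use the doubling trick and $\langle J(z)J(0)\rangle=z^{-2}$.
The connected correlator in \eqref{Gamma} is $z^{-2}+\bar z^{-2}$, so that $\Gamma=\int_0^\pi2\cos2\theta\,\dd\theta=0$, as it should be.

To compare with \eqref{KS} we use the standard expansions in $k_h(y)=y^h\,{}_2F_1(h,h;2h;y)$ (see e.g.\ \cite{HvR}),
\begin{equation}
\frac{y^2}{(1-y)^2}=\sum_{h\geq2}\lambda_hk_h(y)\,,\qquad y^2=\sum_{h\geq2}(-1)^h\lambda_hk_h(y)\,,\qquad \lambda_h=\frac{h(h-1)\Gamma(h)^2}{\Gamma(2h-1)}\,.
\label{lambda}
\end{equation}
They imply that $J\times J$ contains primaries of even dimension $h$, with $\hat C_{hJJ}^2=2\lambda_h$.
The same OPE at separation $2iw$ gives $B_{\cO h}=i^{h-2}\hat C_{hJJ}$. Hence
\begin{equation}
\sum_hB_{\cO h}\,\hat C_{hJJ}=2-\frac65+\frac5{21}-\frac{14}{429}+\cdots\,.
\end{equation}
The terms alternate and decrease in size, and the first four add up to more than $1$. So the sum lies strictly between $1$ and $2$.
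It is nonzero whether or not we include the identity, which contributes $-1$.
The unweighted condition in \eqref{KS} is therefore not necessary for a conformal manifold, and has to be replaced by $\Gamma_{ij}=0$.

\subsection{Moduli lifted at order $g^n$}
\label{sec33}

We now show that \eqref{criterion} cannot be truncated at any finite order.
Take $n$ copies of an $SU(2)$ Wess-Zumino-Witten model in $d=2$, labelled by $A\in\mathbb Z_n$, with a point-like brane in each copy.
The boundary spectrum is the vacuum module. There are no relevant operators, the marginal operators are the currents, and $\hM=SU(2)^n$ \cite{RS}.
Let $J_A$ and $\bar J_A$ be the unit normalized third components of the left and right currents. Then
\begin{equation}
\langle J_A(z)\bar J_A(\bar z')\rangle=\frac{c_A}{(z-\bar z')^2}\,,
\end{equation}
where $c_A\in[-1,1]$ is the $33$ entry of the rotation matrix that glues the currents of the $A$-th copy.
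We deform by
\begin{equation}
\cO=\frac{1}{\sqrt n}\sum_AJ_A\bar J_{A+1}\,,
\end{equation}
which is exactly marginal because the currents involved commute \cite{CS}.

The operators generated by $\cO$ are polynomials in $J_A$, $\bar J_A$ and their derivatives.
On the plane, the correlator of $\cO(z)$ with such operators is a sum of products of a rational function of $z$ and one of $\bar z$, both without simple poles.
By Stokes' theorem its integral contains only nonzero powers of the cut-off.
So the ambient data in \eqref{flow} do not depend on $g$, and we can take $\omega_{\chi\phi}=0$.

We first determine how $a_\cO^{(m)}$ depends on the moduli.
We choose primaries with definite numbers $N_A$ and $\bar N_A$ of left and right oscillators, and put $N=\sum_AN_A$.
Between two scalars, $\cO$ acts through the modes $J_{A,l}\bar J_{A+1,l}$ with $l\neq0$.
It changes $N$ by $\pm1$ and preserves the relations $N_A=\bar N_{A+1}$, so only operators obeying these relations occur in the recursion.

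At $g=0$ the boundary state is a tensor product of rotation invariant states.
A nonzero one-point function then requires equal left and right levels in each copy, so $N_A>0$ exactly when $\bar N_A>0$.
Together with $N_A=\bar N_{A+1}$, this forces the $N_A$ to be all zero or all positive.
It follows that $a_\chi^{(0)}=0$ for $0<N<n$.
For $N=n$ each copy carries one left and one right oscillator, and $a_\chi^{(0)}$ is a constant multiple of
\begin{equation}
P=c_1c_2\cdots c_n\,.
\end{equation}

Induction on $m$ now shows that $a_\chi^{(m)}$ is constant on $\hM$ for $N+m<n$, and is an affine function of $P$ for $N+m=n$.
Indeed, the linear term in \eqref{recursion} expresses $a_\chi^{(m+1)}$ through $a_\phi^{(m)}$ with at most $N+1$ left oscillators.
The quadratic term contains $a_\cO^{(j)}a_\chi^{(m-j)}$, and both factors are constant when $N\geq1$ and $N+m+1\leq n$.
Since $\cO$ has $N=1$, the coefficients $a_\cO^{(0)},\ldots,a_\cO^{(n-2)}$ are constant and $a_\cO^{(n-1)}$ is affine in $P$.

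To find its slope it is enough to consider the points $c_A=\pm1$.
There the $J_A$ obey Neumann or Dirichlet conditions and Wick's theorem holds, also after the quadratic deformation.
Write $\langle J_A\bar J_B\rangle=R_{AB}/(z-\bar z')^2$ and $\cO=M_{AB}J_A\bar J_B$.
For $\chi=J_A\bar J_B$ we have
\begin{equation}
a_\chi=-R_{AB}\,,\qquad G-a_\chi a_\cO=\frac{M_{AB}}{\xi^2}+\frac{(RM^TR)_{AB}}{(1+\xi)^2}\,.
\end{equation}
The first term is the identity block, which integrates to $-M_{AB}$ by \eqref{special}. The flow equation becomes
\begin{equation}
\partial_gR=\pi\,(M-RM^TR)\,,
\end{equation}
in agreement with the change of gluing conditions found in \cite{FGK2}.
Since $\sqrt nM$ is a cyclic permutation matrix, $Q=\sqrt nM^TR$ satisfies $\partial_gQ=\pi(1-Q^2)/\sqrt n$. The solution is
\begin{equation}
Q=t+(1-t^2)\,Q_0\,(1+tQ_0)^{-1}\,,\qquad t=\tanh\frac{\pi g}{\sqrt n}\,,
\end{equation}
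where $Q_0=\sqrt nM^T\mathrm{diag}(c_A)$.
We have $\mathrm{tr}\,Q_0^m=0$ for $0<m<n$ and $\mathrm{tr}\,Q_0^n=nP$. Using $a_\cO=-\mathrm{tr}\,Q/\sqrt n$, we find
\begin{equation}
a_\cO^{(n-1)}=\text{const}+\frac n\pi\Big(-\frac{\pi}{\sqrt n}\Big)^nP\,.
\end{equation}
By the previous paragraph this holds on all of $\hM$, and \eqref{allorder} gives
\begin{equation}
\beta^i=-\frac{1}{4\pi^2}\Big(-\frac{\pi g}{\sqrt n}\Big)^nh^{ij}\,\partial_j(c_1c_2\cdots c_n)+O(g^{n+1})\,.
\end{equation}
The model passes every test below order $g^n$, at every point of $\hM$, and fails at order $g^n$.

The case $n=2$ also illustrates the role of $\Xi$.
At $g=0$ and for any $c_A$, the two-point function of $\cO$ has $G=\xi^{-2}+c_1c_2(1+\xi)^{-2}$.
The block of dimension $2h$ is $\xi^{-2}k_h(y)$ with $y=\xi/(1+\xi)$, so by \eqref{lambda} its coefficient is $(-1)^h\lambda_hc_1c_2$.
With the limiting weights \eqref{Winf}, the series for $\Sigma_i$ would be $\partial_i(c_1c_2)/2\pi$ times
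\begin{equation}
\sum_{h\geq2}(-1)^h(2h-1)=3-5+7-\cdots\,,
\end{equation}
which diverges.
With the weights at finite $\Xi$ it converges to $\Xi/(1+\Xi)$, whose limit is $1$.
Then \eqref{g2} gives $\beta^i=-\frac18g^2h^{ij}\partial_j(c_1c_2)$, in agreement with the general result.

\section{Conclusion}
\label{sec4}

We have shown that the one-point functions of a BCFT evolve along the ambient conformal manifold by the closed equation \eqref{flow}.
Under assumptions (A)--(C), the constraint that follows $B_{\cO i}=0$ at second order in the ambient coupling is
\begin{equation}
\FP\sum_\phi C_{\cO\cO\phi}\,B_{\phi i}\,W_{\cO\phi}(\Xi)=0\,,
\end{equation}
and a boundary conformal manifold survives to all orders exactly when
\begin{equation}
\partial_ia_\cO^{(m)}=0\qquad\text{for all }m\geq0\,.
\end{equation}
Unlike the earlier conditions, the last one is sufficient as well as necessary, and it can be evaluated without knowing the boundary operator algebra.

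In subsection \ref{sec31} we checked the second order weight in every dimension and found a constraint on Janus interfaces.
Subsection \ref{sec32} showed that the constraint at order $g\hat g$ needs its weights.
In subsection \ref{sec33} we solved the recursion to order $n$ in a model where the first obstruction appears precisely there.

Our results concern formal power series, and we have not addressed their convergence in $g$.
We have also restricted ourselves to codimension one. In higher codimension, operators with spin have one-point functions, and it would be interesting to compute the corresponding weights.

\appendix

\section{Integrated conformal blocks}
\label{app}

Here we supply the steps leading from \eqref{integral} to \eqref{flow}.

\subsection*{Total derivative}

The parameters of the block satisfy $\nu-(\nu-\delta-1)-(\nu-\sigma)=1-d/2$. Euler's transformation therefore gives
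\begin{equation}
(1+\xi)^{\frac d2-1}\,{}_2F_1(\nu-\delta-1,\nu-\sigma;\nu;-\xi)={}_2F_1(\delta+1,\sigma;\nu;-\xi)\,,
\end{equation}
and the left-hand side of \eqref{total} equals
\begin{equation}
I(\xi)=\xi^{\delta-1}\,{}_2F_1(\delta+1,\sigma;\nu;-\xi)\,.
\end{equation}
Differentiating the series of \eqref{W} term by term, and using $(\delta+k)(\delta)_k=\delta\,(\delta+1)_k$, we obtain $I(\xi)$. This proves \eqref{total}.
Note that $\nu>0$ by unitarity and (A).
For $\sigma>\delta$, the standard asymptotics of the hypergeometric function give
\begin{equation}
W_{\chi\phi}(\infty)=\frac{\Gamma(\nu)\,\Gamma(\sigma-\delta)}{\delta\,\Gamma(\sigma)\,\Gamma(\nu-\delta)}\,.
\end{equation}
For $\chi=\cO$ we have $\sigma=\delta+1$, and this is \eqref{Winf}.

\subsection*{Convergence}

Two points with finite $\xi$ can be enclosed by a sphere that lies inside the half space, for example a hyperbolic sphere around their midpoint.
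In radial quantization on this sphere, \eqref{blocks} is the decomposition of an inner product of two normalizable states into orthogonal conformal families.
By the Cauchy-Schwarz inequality it converges absolutely \cite{PRER,LMT}.

With $y=\xi/(1+\xi)$, Pfaff's transformation gives
\begin{equation}
I(\xi)=\xi^{-1}(1+\xi)^{d-1-\Delta_\chi}\;y^\delta\,{}_2F_1(\nu-\delta-1,\sigma;\nu;y)\,.
\end{equation}
The prefactor does not depend on $\phi$.
For all but finitely many $\phi$, the remaining factor is a power series in $y$ with positive coefficients.
For $y<y'<1$ it is thus bounded by $(y/y')^\delta$ times its value at $y'$.
We choose $y'>\Xi/(1+\Xi)$ and use the absolute convergence at $y'$.
This justifies the term by term integration over $\xi\leq\Xi$, and shows that the tail of the integrated series decreases exponentially with $\Delta_\phi$.

Positivity also implies $0<W_{\cO\phi}(\Xi)<W_{\cO\phi}(\infty)$ for $\Delta_\phi>d$.
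By dominated convergence, the limit in \eqref{Sigma} can be taken inside the sum whenever the resulting series converges absolutely.

\subsection*{Coincident points}

We remove the region $|X_{12}|<\epsilon$ and add counterterms which are local operators at $X_1$.
Their finite parts are fixed by requiring that $\chi$ remain a unit normalized primary.
Counterterms from families with spin have no one-point functions and can be ignored.
Scalar families with $\delta>0$ need no counterterm, and $W_{\chi\phi}(0)=0$. Finitely many families remain.

\paragraph{Scalars with $\delta<0$.}
Let $\phi$ be different from the identity.
After the angular integration, its contribution to the OPE is a series of terms $|X_{12}|^{2\delta+2k-d}\,\Box^k\phi(X_1)$.
We treat $\Delta_\chi$ in the OPE kernel as a complex parameter, and continue the integral from the region $\mathrm{Re}\,\delta>0$.
The continued integral differs from the cut-off one by local terms proportional to $\epsilon^{2\delta+2k}\,\Box^k\phi$, so this is an allowed subtraction as long as no pole is met.
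The continuation is given by \eqref{W}, which has no pole at $\delta<0$, not even at negative integers.
The kernel is conformally covariant for every $\Delta_\chi$, and for $\mathrm{Re}\,\delta$ large the Ward identities have no surface term at $X_1$.
By analyticity they have none after the continuation.
This subtraction therefore keeps $\chi$ primary. Any other subtraction with the same property differs from it only by primaries of dimension $\Delta_\chi$, which we treat below.

\paragraph{The identity.}
It appears only for $\Delta_\chi=d$.
The integral of $|X_{12}|^{-2d}$ over all of space is a pure power of $\epsilon$, so the renormalized integral over $w_2>0$ is minus the integral over $w_2<0$.
Reflecting $X_2$ replaces $\xi^{-d}$ by $(1+\xi)^{-d}$, and we get
\begin{equation}
W_{\chi\mathbf 1}(\infty)=-\int_0^\infty\!\dd\xi\;\xi^{\frac d2-1}(1+\xi)^{-\frac d2-1}=-\frac2d\,.
\end{equation}
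Subtracting the convergent integral of $[\xi(1+\xi)]^{d/2-1}\xi^{-d}$ over $\xi>\Xi$ gives the first formula in \eqref{special}.

\paragraph{Scalars with $\delta=0$.}
The divergence is now logarithmic. The cut-off becomes $\xi>\epsilon^2/4w_1^2$, up to corrections that vanish with $\epsilon$, and
\begin{equation}
\int_{\epsilon^2/4w_1^2}^\Xi\!\dd\xi\,I(\xi)=2\log\frac{2w_1}{\epsilon}+W_{\chi\chi}(\Xi)+o(1)\,,
\end{equation}
with $W_{\chi\chi}$ as in \eqref{special}.
The logarithm is the change of the exponent in \eqref{aB}, with the usual value $\partial_g\Delta_\chi=-\Omega\,C_{\cO\chi\chi}$, and does not belong to $a_\chi$.
No finite rescaling of $\chi$ is needed, because with the same cut-off
\begin{equation}
\int\!\dd^dX\,\frac{|X_{12}|^d}{|X-X_1|^d\,|X-X_2|^d}=2\Omega\log\frac{|X_{12}|}{\epsilon}+o(1)
\end{equation}
has no constant term. This follows from an inversion about $X_1$, which maps the region of integration to a spherical shell as $\epsilon\to0$.

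Finally, in a basis of operators with definite dimensions, $C_{\cO\chi\phi}$ vanishes for distinct operators of equal dimension.
The remaining finite counterterm is a rotation $\omega_{\chi\phi}\,\phi$ of the basis, which is antisymmetric because the basis stays orthonormal.
If the two dimensions coincide at $g=0$ but split for $g\neq0$, then $\omega_{\chi\phi}$ is the limit of $\Omega\,C_{\cO\chi\phi}/(\Delta_\phi-\Delta_\chi)$.
This ratio is the first order rotation of the eigenvectors of the dilatation operator, so it is regular in the analytic basis of (A).
Hence every term of \eqref{flow} has a Taylor expansion in $g$, as required in \eqref{recursion}.

\end{document}
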